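# Validity of the complex Swift-Hohenberg equation with phase bistability, and sideband instabilities of rocked cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the complex Swift-Hohenberg equation with parametric gain describes a two-level laser or a photorefractive oscillator under rocking. Let the pump be at a distance $O(\varepsilon^2)$ from threshold, and let $\omega$ be the rocking frequency. We prove that, after a transient, the relative error of the equation is $O(\varepsilon+\varepsilon/\omega)$. For $\varepsilon^2\ll\omega\lesssim\varepsilon$, the range in which it had been formally derived for lasers, the error can be of order one. We then obtain a closed-form stability criterion for the uniform states of the full cavity equations, valid for all $\omega\gg\varepsilon^2$. It contains sideband instabilities that the averaged equation lacks. One of them doubles the period of the phase-locked states. Another produces standing rolls where no pattern was predicted, and we prove that these rolls exist. Unbalancing the two injected lines suppresses both instabilities.

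## I. Introduction

Near threshold, the transverse dynamics of a wide-aperture optical oscillator is usually studied through an order parameter equation [1]. For a laser with small detuning this is the complex Swift-Hohenberg equation (CSHE) [2]. Its terms have different asymptotic orders, because diffraction acts much faster than the selection of modes by the gain [3]. Its accuracy for the free-running laser has been tested numerically [4].

Rocking [5] is the injection of a nearly resonant field whose amplitude changes sign periodically. It turns a phase-invariant oscillator into a phase-bistable one. It was demonstrated in a photorefractive oscillator (PRO) and modeled there by a CSHE with parametric gain [6]. Single-mode lasers were treated in [7], and the subject is reviewed in [8]. Martínez-Quesada and de Valcárcel [9] derived the same equation formally for both the laser and the PRO. They found a static and an oscillatory instability of its uniform states, and simulated its patterns.

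These derivations average over the rocking period with the order parameter held fixed. If the pump is $O(\varepsilon^2)$ from threshold, uniform fields evolve at a rate $O(\varepsilon^2)$, so for them the average is legitimate when $\omega\gg\varepsilon^2$. However, the gain band also contains tilted waves with frequencies up to $O(\varepsilon)$, and these can resonate with the modulation.

Here we work with the full cavity equations. We prove that the averaged equation requires $\omega\gg\varepsilon$, and that this condition is sufficient. This confirms the PRO scaling of [6,9] but excludes both laser scalings of [9]. We then replace the stability analysis of [9] by one that holds on both sides of this limit, and we construct a pattern that the averaged equation misses.

The mechanism is a Faraday instability. Such instabilities are known in modulated Ginzburg-Landau equations [10], lasers [11] and condensates [12], and transverse patterns under monochromatic injection were studied in [13]. To our knowledge they have not been included in the theory of rocking. Our proofs draw on error estimates for amplitude equations with cubic nonlinearity [14], on Wiener algebra methods [15], and on averaging at large dispersion [16]. Resonances are known to invalidate other amplitude equations [17]. Rigorous averaging for driven single-mode Maxwell-Bloch equations is given in [18].

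Section II introduces the model and states the approximation result. Section III treats the uniform states, Section IV the rolls, and Section V concludes. The estimates are proved in the appendices.

## II. The model

In the frame of the injection carrier, the two cavities of [9] take the common form

$$\sigma^{-1}D_tE=P-(1+i\varepsilon\Delta)E+i\varepsilon\alpha\nabla^2E+F(t),\qquad D_tP=-(1-i\varepsilon\Delta)P+(r-N)E,\tag{1}$$

with

$$\partial_tN=b\,[\mathrm{Re}(E^*P)-N]\quad\text{(laser)},\qquad N=\frac{r|E|^2}{1+|E|^2}\quad\text{(PRO)}.\tag{2}$$

Here $E$ is the field, $P$ is the polarization or grating amplitude, and $r=1+\varepsilon^2\mu$ is the pump. The decay rates $\sigma$ and $b$ are measured in units of that of $P$. We have set $\alpha=1+1/\sigma$ and $D_t=\partial_t+i\varepsilon^2\theta/\alpha$, so $\Delta$ and $\theta$ are the scaled cavity and injection detunings. The coefficient of $\nabla^2$ fixes the unit of length in the transverse plane $(x,y)$.

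The injection has period $T=2\pi/\omega$ and satisfies $F(t+T/2)=-F(t)$. We specify it through the uniform response $E=\varepsilon f(\omega t)$, $P=\varepsilon\tilde p(\omega t)$ of the linear equations ($N=0$):

$$f(\varphi)=\sum_{n\ \mathrm{odd}}f_ne^{-in\varphi},\qquad \tilde p_n=\frac{rf_n}{1-in\omega-i\varepsilon\Delta+i\varepsilon^2\theta/\alpha}.\tag{3}$$

The first of Eqs. (1) then gives $F$. Harmonics with $n>0$ are blue sidebands. We have $\tilde p=p+O(\varepsilon)$, where $p_n=f_n/(1-in\omega)$. We write

$$E=\varepsilon(f+U_1),\qquad P=\varepsilon(\tilde p+U_2),\qquad N=\varepsilon^2V,$$

and define

$$\tau=\frac{\varepsilon^2t}{\alpha},\qquad a=\frac\alpha\varepsilon,\qquad \Omega=\frac\omega\varepsilon,\qquad w=a\Omega,\qquad \delta=\varepsilon+\frac{\varepsilon^2}{\omega}.\tag{4}$$

Thus $\omega t=w\tau$ and $1/w\le\delta$.

When $U_1=U_2=\psi$ is constant in time, $V$ relaxes, to leading order, to

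$$\mathcal V(\varphi,\psi)=|\psi|^2+h\psi^*+h^*\psi+g.\tag{5}$$

For the PRO, $h=f$ and $g=|f|^2$. For the laser, $h=K(f+p)/2$ and $g=K\,\mathrm{Re}(f^*p)$, where the filter $K$ multiplies the $n$th harmonic by $b/(b-in\omega)$.

With $G=(\psi+f)\mathcal V$, the reduced equation is the periodically forced CSHE

$$\partial_\tau\psi=\ell\psi-G(w\tau,\psi),\qquad \ell=\mu-i\theta-(\Delta-\nabla^2)^2+ia\nabla^2.\tag{6}$$

Replacing $G$ by its mean $\langle G\rangle$ over $\varphi$ gives

$$\partial_\tau\psi=(\ell-\kappa)\psi-|\psi|^2\psi+\gamma\psi^*,\qquad \kappa=\langle g+fh^*\rangle,\quad\gamma=-\langle fh\rangle.\tag{7}$$

We choose the overall phase of the injection so that $\gamma\ge0$.

For sinusoidal injection and small $\delta$, one has $\kappa=2\gamma$ to leading order in the PRO, and also in the laser if $\omega\ll1$. Equation (7) is then the equation of [9], with the powers of $\varepsilon$ made explicit.

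Throughout, we fix $M\ge2$ and $\tau_0>0$ and assume

$$|\mu|,\ |\Delta|,\ |\theta|,\ \sum_n|f_n|\le M,\qquad \sigma,\ b\ge1/M.$$

All positive constants $C,c$, all $O(\cdot)$ terms and all smallness conditions depend only on $M$ and $\tau_0$. In particular they are uniform in $\omega$, and uniform as $\sigma\to\infty$, which is the limit relevant to the PRO.

Fields belong to the Wiener algebra $W$ of Fourier transforms of finite measures on the plane, with the total variation norm. This space contains periodic, quasiperiodic and smooth localized fields. It satisfies $\sup|u|\le\|u\|$ and $\|uv\|\le\|u\|\|v\|$, and a Fourier multiplier on it is bounded by the supremum of its symbol. Solutions are understood in Duhamel form.

**Result 1.** Let $\|U(0)\|,\|V(0)\|\le M$, let $\psi(0)=[U_1(0)+\sigma U_2(0)]/(1+\sigma)$, and let $\varepsilon$ be small.

(a) Suppose $\psi$ solves (6) with $\|\psi\|\le M$ for $0\le\tau\le\tau_0$. Then, for every $\omega>0$, the solution of (1)–(2) exists on this interval and

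$$\|U-(\psi,\psi)\|+\|V-\mathcal V(\omega t,\psi)\|\le C(1+t)^{-1/2}.\tag{8}$$

(b) Suppose instead that $\psi$ solves (7), with the same bound, and that $\varepsilon/\omega$ is small. Then (8) holds with the additional term $C\varepsilon/\omega$.

(c) Suppose that $\omega\le M\varepsilon$, that $\delta$ is small, and that $|f_n|\ge1/M$ for some $0<n\le M$. Take $U_1(0)=U_2(0)=1+e^{ikx}$ with $k^2=n\Omega/2$. Then the solution $\psi$ of (7) satisfies $\sup|U_1-\psi|\ge c$ at a fixed slow time $\tau_1>0$.

The proof is in Appendix A. At slow times of order one the bound (8) is $O(\varepsilon)$. For $f=0$ this is the error law observed numerically in [4].

Any fixed waveform with $\langle f^2\rangle\ne0$ has a blue sideband. Hence, within the rocking regime $\omega\gg\varepsilon^2$, *the averaged equation is asymptotically valid for all admissible data if and only if $\omega/\varepsilon\to\infty$.*

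For the laser, the coefficients of [9] therefore apply in the window $\varepsilon\ll\omega\ll1$. At higher frequencies, (7) with sinusoidal $f$ gives

$$\gamma=\langle|f|^2\rangle|H|,\qquad \kappa=\langle|f|^2\rangle\Big(H+\frac1{1+\omega^2}\Big),\qquad H=\frac{b\,[2b-(1-b)\omega^2]}{2(b^2+\omega^2)(1+\omega^2)}.\tag{9}$$

If $b<1$, the parametric gain vanishes at $\omega^2=2b/(1-b)$.

## III. Uniform solutions: Stability of the rocked and trivial states

Define real numbers $m$ and $\vartheta$ by

$$m-i\vartheta=\mu-\Delta^2-\kappa-i\theta .$$

In the setting of [9], $m=\mu-\Delta^2-2\gamma$ and $\vartheta=\theta$. Besides the trivial state $\psi_0=0$, Eq. (7) has the rocked states $\psi_0=\pm\sqrt I\,e^{i\phi_0}$, where

$$I=m+s,\qquad s=\sqrt{\gamma^2-\vartheta^2},\qquad \gamma e^{-2i\phi_0}=s+i\vartheta.\tag{10}$$

For the trivial state we set $I=0$.

In (6), a perturbation of $\psi_0$ is coupled to its conjugate through

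$$\partial_{\psi^*}G=(\psi_0+f)(\psi_0+h)=\sum_nc_ne^{-in\varphi}.\tag{11}$$

Averaging keeps only $c_0=\psi_0^2-\gamma$. For the trivial state $|c_0|=\gamma$, and for a rocked state $|c_0|^2=m^2+\vartheta^2$.

However, a pair of waves $\pm\mathbf k$ with $q=|\mathbf k|^2$ has total frequency close to $2aq$. It resonates with the $n$th harmonic of (11) near

$$q_n=n\Omega/2.$$

Appendix B shows that its growth rate is asymptotically

$$\lambda(q)=D(q)+\mathrm{Re}\sqrt{|c_n|^2-[\vartheta+a(q-q_n)]^2},\qquad D(q)=m-2I-q(q+2\Delta),\tag{12}$$

where $q_n$, $n\ge0$, is the resonance closest to $q$. This is a parabola carrying a comb of narrow peaks, of which (7) retains only the one with $n=0$. Writing $u_\pm=\max(\pm u,0)$, we define

$$\Lambda=m-2I+\max\Big\{\mathrm{Re}\sqrt{|c_0|^2-\vartheta_+^2},\ \ \Delta_-^2,\ \ \sup_{n\ge1}\big[|c_n|-q_n(q_n+2\Delta)\big]\Big\}.\tag{13}$$

Let $\Lambda_{\rm av}$ be the same expression without the third entry. Up to $O(\varepsilon)$, it is the largest growth rate predicted by (7).

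**Result 2.** Let $\psi_0$ be a rocked state with $I,s\ge1/M$, or the trivial state with $|m\pm\mathrm{Re}\sqrt{\gamma^2-\vartheta^2}|\ge1/M$ for both signs. For small $\delta$ the following hold.

(a) Equations (1)–(2) have a locally unique, uniform, $T$-periodic solution with $U=(\psi_0,\psi_0)+O(\delta)$.

(b) The supremum over all wavevectors of its Floquet growth rates, in slow time, is $\Lambda+O(\sqrt\delta)$.

(c) Under the nonlinear dynamics in $W$, it is exponentially stable if $\Lambda<-C\sqrt\delta$ and unstable if $\Lambda>C\sqrt\delta$.

(d) Suppose the maximum in (13) is attained at some $n\ge1$ with $|c_n|\ge1/M$. Then the leading Floquet multiplier at $q=q_n-\vartheta/a$ is real and has sign $(-1)^n$.

For a rocked state $m=I-s$, so $\Lambda<0$ is equivalent to the three conditions

$$\boxed{\ \vartheta_-^2<4Is,\qquad \Delta_-^2<I+s,\qquad |c_n|<I+s+q_n(q_n+2\Delta)\ \ \text{for all }n\ge1.\ }\tag{14}$$

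The first two are closed forms, near threshold, of the static and oscillatory boundaries found in [9]. The third is new, and it holds automatically when $\omega\gg\varepsilon$.

Consider now sinusoidal injection with $\varepsilon^2\ll\omega\lesssim\varepsilon$. To leading order $h=f=i\sqrt{2\gamma}\sin\varphi$, so that $|c_1|=\sqrt{2\gamma I}$ and $|c_2|=\gamma/2$. The new conditions are

$$\sqrt{2\gamma I}<I+s+\tfrac14\Omega(\Omega+4\Delta),\qquad \tfrac12\gamma<I+s+\Omega(\Omega+2\Delta).\tag{15}$$

The first resonance has a negative multiplier, so the growing pattern repeats every *two* rocking periods. The second is synchronous. Three examples show how the bifurcation diagrams change.

*Center of the locking region.* For $\theta=0$ we have $I+\gamma=\mu-\Delta^2$, and (7) predicts stability for all $0<\gamma<\mu-\Delta^2$ whenever $\Delta^2<\mu/2$. Take $\Delta<0$, $\Omega=-2\Delta$ and $I=\gamma$. Then (15) already fails for

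$$\Delta^2>\frac{3-\sqrt2}{7}\,\mu\approx0.227\,\mu .$$

The instability is also broad in frequency. Take the values $\mu=0.05$ and $\Delta=-0.14$ of [9] as scaled parameters, with $\theta=0$ and $\gamma=0.02$. Then $\Lambda_{\rm av}=-0.0108$, but $\Lambda>0$ throughout $0.09\le\Omega\le0.47$.

*Slow rocking.* For $\Delta\ge0$ and $\theta>0$, Eq. (7) predicts that every rocked state is stable. As $\Omega\to0$, (15) instead requires $I+s>\max(\sqrt{2\gamma I},\gamma/2)$. At $I=\gamma/2$ this fails for $\sqrt3\gamma/2<\theta<\gamma$, however large $\omega/\varepsilon^2$ is.

*Trivial state.* For $\Delta\ge0$ and $\theta>\gamma$, the threshold in [9] is $\gamma=(\mu-\Delta^2)/2$. As $\Omega\to0$, (13) gives $\Lambda=m+\gamma/2$. The threshold is therefore $\gamma=2(\mu-\Delta^2)/3$, and the critical modes are off axis.

Only the blue sidebands drive these instabilities under bichromatic injection, which gives a way to suppress them. Let $h=f=f_1e^{-i\varphi}+f_{-1}e^{i\varphi}$. Then

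$$\gamma=2|f_1f_{-1}|,\qquad |c_1|=2|f_1|\sqrt I,\qquad |c_2|=|f_1|^2 .$$

Since $q(q+2\Delta)\ge-\Delta_-^2$, the third condition in (14) holds at every $\Omega$ if

$$\max\big(2|f_1|\sqrt I,\ |f_1|^2\big)<I+s-\Delta_-^2.\tag{16}$$

We can decrease $|f_1|$ at fixed $\gamma$, and raise the pump so that $m$ is unchanged. In this way any rocked state with $\Lambda_{\rm av}<0$ can be made stable in the full cavity.

## IV. Spatial structures

We now follow the $n=2$ instability of the trivial state to finite amplitude. Let $f=f_1e^{-i\varphi}+f_{-1}e^{i\varphi}$ and $1/M\le\Omega\le M$. The relevant growth rates are

$$\Lambda_{\rm av}=m+\max\Big\{\mathrm{Re}\sqrt{\gamma^2-\vartheta_+^2},\ \Delta_-^2\Big\},\qquad \Lambda_2=m+|f_1|^2-\Omega(\Omega+2\Delta).$$

**Result 3.** Suppose that $\Lambda_{\rm av}\le-1/M$ and $\Lambda_2\ge1/M$. For small $\varepsilon$, Eqs. (1)–(2) have an exact $T$-periodic roll solution

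$$\frac E\varepsilon=f(\omega t)+2i\frac{f_1}{|f_1|}\sqrt{\frac{\Lambda_2}{3}}\;e^{-i\omega t}\cos kx+O(\sqrt\varepsilon),\qquad k^2=\Omega-\frac\theta a.\tag{17}$$

Up to translation, it is exponentially stable against perturbations that depend only on $x$ and have period $2\pi/k$.

These rolls exist where (7) predicts that every small perturbation of the trivial state decays. For example, take sinusoidal injection with $\mu=0.05$, $\Delta=-0.14$, $\theta=0$, $\gamma=0.032$ and $\Omega=0.14$. Then $\Lambda_{\rm av}=-0.0016$ and $\Lambda_2=0.002$.

To derive (17), we remove the fast diffraction phases before averaging:

$$\psi=\sum_{j\in\mathbb Z}Z_j(\tau)\,e^{ijkx-ij^2w\tau}.$$

This change of variables is a $T$-periodic isometry. Since $\omega=O(\varepsilon)$, we have $G=|\psi+f|^2(\psi+f)+O(\varepsilon)$. Its terms average as follows.

- In $|\psi|^2\psi$, modes with $j_1+j_2-j_3=j$ have frequency mismatch $-2(j-j_1)(j-j_2)w$. They contribute only if $j_1=j$ or $j_2=j$.
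- Terms odd in $f$ average to zero. Indeed $j^2\equiv j\pmod 2$, so conservation of wavenumber makes the mismatch of the modes an even multiple of $w$.
- The term $2|f|^2\psi$ gives $2\langle|f|^2\rangle Z_j$.
- The term $f^2\psi^*$ couples $Z_j$ to $Z_{-j}^*$ through the harmonic $2j^2$ of $f^2$.

Up to $O(\varepsilon)$, the averaged system is thus

$$\dot Z_j=\Big[D_j-i\theta(1-j^2)-2\sum_l|Z_l|^2+|Z_j|^2\Big]Z_j+\gamma_jZ_{-j}^*.\tag{18}$$

Here $\gamma_0=\gamma$, $\gamma_{\pm1}=-f_1^2$, the other $\gamma_j$ vanish, and

$$D_j=m-j^2k^2(j^2k^2+2\Delta)\le\Lambda_{\rm av}<0 .$$

System (18) has the equilibrium $Z_{\pm1}=iAf_1/|f_1|$, with all other modes zero and

$$3A^2=D_1+|f_1|^2=\Lambda_2+O(\varepsilon).$$

Its linearization is block diagonal. The modes $j=\pm1$ give the eigenvalues

$$-6A^2,\qquad -2|f_1|^2,\qquad 2A^2-2|f_1|^2,\qquad 0 .$$

The first two belong to even perturbations and the last is due to translation. The third is negative, because $D_1<0$ implies $3A^2<|f_1|^2$. The mode $j=0$ gives $m-4A^2\pm\sqrt{\gamma^2-\theta^2}$, and the modes $|j|\ge2$ give real parts $D_j-4A^2$.

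Every eigenvalue except the translational one therefore has real part below $-c$. Appendix B transfers this equilibrium and its stability to the full equations, which completes the proof.

## V. Conclusions

The CSHE with parametric gain describes a rocked laser or PRO when the rocking frequency is large compared with the *square root* of the distance to threshold. At lower frequencies it must be replaced by the forced equation (6), which is valid at every frequency. Formula (13) decides the stability of the uniform states of the full cavity in the whole rocking regime, apart from a layer around its boundaries that vanishes with $\delta$. It reveals a period-doubling instability, a synchronous instability leading to rolls, and a way to suppress both.

The results are asymptotic near threshold and do not cover the class B limit $b\to0$. We have not determined the saturation of the period-doubling instability, or the stability of the rolls against general two-dimensional perturbations. Nor do we construct the dark-ring solitons seen in [9], although (14) determines when their background is stable.

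## Appendix A: Reduction of the laser and PRO equations

Put $\rho(t)=(1+t)^{-1/2}$, so that $\varepsilon\le C\rho(t)$ for $\tau\le\tau_0$. Subtracting the linear response from (1) gives exactly

$$\partial_tU=LU-\varepsilon^2V(f+U_1)\binom01.\tag{A1}$$

With $\zeta=\varepsilon(\Delta+q)$, the symbol of $L$ is

$$L(q)=-i\Big(\varepsilon q+\frac{\varepsilon^2\theta}\alpha\Big)+B,\qquad B=\begin{pmatrix}-\sigma(1+i\zeta)&\sigma\\ r&-1+i\zeta\end{pmatrix}.$$

### Linear estimate

We claim that, uniformly in $q\ge0$ and $\tau\le\tau_0$,

$$\|e^{tL(q)}-e^{\tau\ell(q)}\Pi\|\le C\rho(t),\qquad \Pi=\frac1{1+\sigma}\begin{pmatrix}1&\sigma\\1&\sigma\end{pmatrix}.\tag{A2}$$

After removing a common phase, we must compare $e^{tB}$ with $e^{tz_0}\Pi$, where $z_0=(\varepsilon^2\mu-\zeta^2)/\alpha$. The eigenvalues $z_1,z_2$ of $B$ solve

$$(1+i\zeta+z/\sigma)(1-i\zeta+z)=r,\tag{A3}$$

or equivalently $z^2/\sigma+[\alpha+i(1-1/\sigma)\zeta]z=\alpha z_0$.

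Suppose first that $|\zeta|\le\zeta_0$, a small constant, and put $\beta=|\zeta|+\varepsilon$. Since $1/\sigma\le M$,

$$z_1=z_0[1+O(\beta)],\qquad z_2=\mathrm{tr}B-z_1=-(1+\sigma)[1+O(\beta)].$$

The projector for $z_1$ is $(B-z_2)/(z_1-z_2)=\Pi+O(\beta)$. Also $\mathrm{Re}\,z_1\le C\varepsilon^2-c\zeta^2$. The difference in (A2) is therefore at most

$$C(\beta+t\beta^3)e^{-c\zeta^2t}+Ce^{-t/2}\le C\rho(t).$$

Suppose now that $|\zeta|\ge\zeta_0$. If $\mathrm{Re}\,z\ge-c$, both factors in (A3) have real part at least $1-Mc$. One of them has imaginary part of modulus at least $|\zeta|$: the first if $\zeta\,\mathrm{Im}\,z\ge0$, and the second otherwise. For small $c$ and $\varepsilon$ their product then exceeds $r$ in modulus. Hence $\mathrm{Re}\,z_{1,2}<-c$.

To bound the exponential, let $u=B_{22}-B_{11}$. We have $\sigma\le1+|u|$ and $(z_1-z_2)^2=u^2+4\sigma r$. It follows that $\|B-z_1\|\le C(1+|z_1-z_2|)$. In the identity

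$$e^{tB}=e^{tz_1}+\frac{e^{tz_1}-e^{tz_2}}{z_1-z_2}(B-z_1),$$

the quotient is bounded by $e^{-ct}\min(t,2/|z_1-z_2|)$. Thus $\|e^{tB}\|\le C(1+t)e^{-ct}$. Since $e^{tz_0}$ also decays exponentially, (A2) follows.

### Time regularity and averaging

Let $S(\tau)$ be a strongly continuous semigroup which, on bounded time intervals, satisfies

$$\|S(\tau)\|\le C,\qquad \|S(\tau+\eta)-S(\tau)\|\le C\,d(\eta)\,\tau^{-1/2},\tag{A4}$$

with $d$ increasing and $d(\eta)\ge\eta$. For $S=e^{\tau\ell}$ we have $|\ell(q)e^{\tau\ell(q)}|\le C(\tau^{-1}+a\tau^{-1/2})$. Using $\min(1,\eta/\tau)\le\sqrt{\eta/\tau}$, we obtain (A4) with $d(\eta)=\sqrt\eta+a\eta$.

**Lemma.** Let $\mathcal G(\varphi,Z)$ be continuous, $2\pi$-periodic in $\varphi$, and bounded and Lipschitz in $Z$ on bounded sets. Consider

$$Z(\tau)=S(\tau)Z(0)-\int_0^\tau S(\tau-\tau')\,\mathcal G(w\tau',Z(\tau'))\,d\tau'.$$

(i) Every bounded solution satisfies $\|Z(\tau+\eta)-Z(\tau)\|\le Cd(\eta)\tau^{-1/2}$.

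(ii) Let $\bar Z$ be a bounded solution with $\mathcal G$ replaced by $\langle\mathcal G\rangle$. If $Z(0)=\bar Z(0)$ and $d(2\pi/w)$ is small, then $\|Z-\bar Z\|\le Cd(2\pi/w)$ on $[0,\tau_0]$.

*Proof.* For (i), subtract the integral equations at the two times and use (A4), whose singularity is integrable.

For (ii), by Gronwall's inequality and continuation it suffices to bound

$$\int_0^\tau S(\tau-\tau')\,(\mathcal G-\langle\mathcal G\rangle)(w\tau',\bar Z(\tau'))\,d\tau'.$$

Divide the interval into periods $[\tau_j,\tau_{j+1}]$ of length $\eta=2\pi/w$. The pieces within $2\eta$ of either end contribute $O(\eta)$. On any other period, freeze $S$ and $\bar Z$ at $\tau'=\tau_j$. The frozen integral vanishes. By (A4) and (i), the error is at most

$$C\eta\,d(\eta)\big[\tau_j^{-1/2}+(\tau-\tau_{j+1})^{-1/2}\big].$$

These errors sum to $O(d(\eta))$. ∎

### Proof of Result 1(a) and (b)

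Let $R(t)=\|U-(\psi,\psi)\|$. By (A2), the initial data contribute at most $C_0\rho(t)$ to $R$, with $C_0$ depending only on $M$ and $\tau_0$. We work on the maximal interval on which $R\le C_0+1$. There $U$ and $V$ are bounded.

For the PRO, $\|V-\mathcal V\|\le C(R+\varepsilon^2)$ directly. For the laser,

$$V(t)=e^{-bt}V(0)+\int_0^tbe^{-bu}\,\mathrm{Re}\big[(f+U_1)^*(\tilde p+U_2)\big](t-u)\,du .$$

The function $\mathcal V(\omega t,\psi(t))$ is the same integral over $0<u<\infty$, with $\tilde p$ replaced by $p$ and both $U_i$ replaced by $\psi(t)$.

For $u\le t/2$, part (i) of the lemma gives, in the original time,

$$\|\psi(t)-\psi(t-u)\|\le C(1+u)\,t^{-1/2}.$$

The range $u>t/2$ contributes $O(e^{-bt/2})$. Hence

$$\|V-\mathcal V\|\le C\rho(t)+C\int_0^tbe^{-b(t-t')}R(t')\,dt'.\tag{A5}$$

Now subtract the Duhamel formulas for (A1) and (6), using $\Pi\binom01=\alpha^{-1}\binom11$. With (A2), (A5) and Fubini's theorem we get, for both cavities,

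$$R(t)\le C_0\rho(t)+C\varepsilon^2\int_0^t\big[\rho(t-t')+\rho(t')+R(t')\big]\,dt'.$$

Since $\varepsilon^2\int_0^t\rho\le C\varepsilon$, Gronwall's inequality yields $R\le C_0\rho+C\varepsilon$. For small $\varepsilon$ this is less than $C_0+1$, so the solution continues to $\tau_0$. Together with the bounds on $V-\mathcal V$, this proves (a).

Part (b) follows from (a) and the lemma, because

$$d(2\pi/w)\le C\big[(a\Omega)^{-1/2}+\Omega^{-1}\big]\le C(\varepsilon+\varepsilon/\omega).$$

We will also need these estimates for *derivatives with respect to the initial data*. The proofs use only the algebra property of $W$, its conjugation, and the bound on multipliers. They apply unchanged to pairs $(u,u')\in W\times W$ with the product $(u,u')(v,v')=(uv,\,uv'+u'v)$. A solution in this algebra is a solution in $W$ together with a solution of the equation linearized about it. For the reduced equations the latter is bounded by Gronwall's inequality. Thus (8) and the lemma hold for first derivatives as well.

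### Proof of Result 1(c)

On a fixed short interval, the solutions of (6) and (7) are bounded and equal to $e^{\tau\ell}\psi(0)+O(\tau)$. Here

$$e^{\tau\ell}\psi(0)=u_0+u_1e^{ikx},\qquad u_0=1+O(\tau),\qquad u_1=e^{-inw\tau/2}[1+O(\tau)].$$

The coefficient of $e^{-ikx}$ in $G(\varphi,u_0+u_1e^{ikx})$ is $u_1^*(u_0+f)(u_0+h)$. By Duhamel's formula, the coefficient of $e^{-ikx}$ in the solution of (6) is

$$-e^{-inw\tau/2}\int_0^\tau e^{inw\tau'}\big[(1+f)(1+h)\big](w\tau')\,d\tau'+O(\tau^2).$$

As $n$ is odd and $fh$ has only even harmonics, its modulus is $\tau|f_n+h_n|+O(\tau^2+1/w)$. Moreover $h_n=f_n+O(\varepsilon)$.

For (7) the bracket is replaced by its mean, and the modulus is $O(\tau^2+1/w)$. Fix $\tau_1$ small, then take $\delta$ small and apply (a). A Fourier coefficient is bounded by the supremum norm, so (c) follows.

## Appendix B: Periodic solutions and their stability

Take $\tau_0=4$. Choose $t_*$ to be an odd multiple of $T$ whose slow time $\tau_*$ lies in $[1,2]$. Let $\mathcal P$ be the time-$t_*$ map for $X=(U,V)$, where $V$ is omitted for the PRO. Define

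$$\mathcal RX=\frac{U_1+\sigma U_2}{1+\sigma},\qquad \mathcal J\psi=(\psi,\psi,\mathcal V(0,\psi)),$$

so that $\mathcal R\mathcal J$ is the identity.

### Existence of the uniform states

On uniform fields, (A4) holds with $d(\eta)=\eta$. Let $\Psi$ be the time-$\tau_*$ map of (7) on such fields. Appendix A gives

$$\mathcal P=\mathcal J\circ\Psi\circ\mathcal R+O(\delta)\tag{B1}$$

in $C^1$ on a fixed ball around $\mathcal J\psi_0$.

The derivative $Q$ of $\mathcal J\Psi\mathcal R$ at this point is similar to $D\Psi(\psi_0)\oplus0$, through a bounded transformation with bounded inverse. The eigenvalues of (7) for uniform perturbations are $-2I$ and $-2s$ for a rocked state, and $m\pm\sqrt{\gamma^2-\vartheta^2}$ for the trivial state. By hypothesis, $1-Q$ therefore has a bounded inverse. The map

$$X\mapsto X-(1-Q)^{-1}(X-\mathcal PX)$$

is then a contraction on a smaller fixed ball. Its unique fixed point lies within $O(\delta)$ of $\mathcal J\psi_0$.

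The state of this solution at time $T$ is also a fixed point of $\mathcal P$. It equals the state at time $t_*+T$, which by Appendix A is again within $O(\delta)$ of $\mathcal J\psi_0$. By uniqueness, the solution is $T$-periodic. The estimates on $[t_*,t_*+T]$ now give Result 2(a).

### Floquet exponents

Write $U$ in real and imaginary parts. The derivative of $\mathcal P$ at the fixed point is a Fourier multiplier whose symbol is a real matrix $\Phi(q)$ of size at most five. This matrix propagates perturbations proportional to $\cos kx$, with $k^2=q$.

By the differentiated form of (8), $\Phi(q)=D\mathcal J(\psi_0)\,Y(q)\,\mathcal R+O(\delta)$ uniformly in $q$. Here $Y(q)$ is the time-$\tau_*$ propagator of

$$\dot v=[\ell(q)-\partial_\psi G(w\tau,\psi_0)]\,v-\sum_jc_je^{-ijw\tau}v^* .$$

Setting $v=e^{\tau\ell(q)}u$ gives

$$\dot u=-(\partial_\psi G)\,u-\sum_jc_je^{i(2\theta+2aq-jw)\tau}u^* .$$

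The Fourier coefficients are absolutely summable, so $u$ and $\dot u$ are bounded uniformly in $q$.

Let $q_n$ be the resonance closest to $q$. For small $\delta$, every term with $j\ne n$ has frequency at least $w/4$ in modulus. So does every term of $\partial_\psi G$ except its mean, $2I+\kappa$. One integration by parts and Gronwall's inequality remove all these terms, with error $O(1/w)$. Thus $v=e^{-inw\tau/2}z+O(\delta)$, where

$$\dot z=\big\{D(q)-i[\vartheta+a(q-q_n)]\big\}z-c_nz^*.\tag{B2}$$

Let $\mathsf A(q)$ be the real $2\times2$ matrix of (B2). The largest real part of its eigenvalues is (12). We have shown that $\Phi=\Phi_0+O(\delta)$, where $\Phi_0$ is bounded and uniformly similar to $(-1)^ne^{\tau_*\mathsf A}\oplus0$.

At distance $\eta\le1$ from the spectrum of $\Phi_0$, its resolvent is bounded by $C/\eta^2$. Every matrix on the segment from $\Phi_0$ to $\Phi$ therefore has its eigenvalues within $C\sqrt\delta$ of that spectrum. By continuity of the eigenvalues, the spectral radius of $\Phi(q)$ is

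$$e^{\tau_*\lambda(q)}+O(\sqrt\delta).\tag{B3}$$

It remains to maximize (12). Since $D\le\lambda\le D+C$, only a bounded range of $q$ matters. The square root contributes only where $|q-q_n|\le C/a$, and there $D(q)=D(q_n)+O(\varepsilon)$.

- For $n\ge1$, the square root reaches its maximum $|c_n|$ at $q=q_n-\vartheta/a$.
- For $n=0$, the constraint $q\ge0$ gives the maximum $\mathrm{Re}\sqrt{|c_0|^2-\vartheta_+^2}$, at $q=\vartheta_-/a$.
- The maximum of $D$ itself is $m-2I+\Delta_-^2$.

Hence $\sup_q\lambda=\Lambda+O(\varepsilon)$. As $\Lambda$ is bounded, taking the supremum and the logarithm in (B3) proves Result 2(b).

The matrices $\Phi(q)$ are uniformly bounded and of fixed size. Schur triangularization then shows that the spectral radius of the multiplier on $W$ is the supremum of their spectral radii. If it is less than one, $\mathcal P$ is a local contraction in an equivalent norm. If it exceeds one, we use the theorem that a fixed point of a $C^2$ map of a Banach space is unstable when its derivative has spectral radius greater than one [19]. This proves 2(c).

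In case 2(d), $\Phi_0$ has the simple dominant eigenvalue $(-1)^ne^{\tau_*(D+|c_n|)}$, separated in modulus from the others by at least $c$. Hence $\Phi$ has a simple dominant eigenvalue close to it. Since $\Phi$ is an odd power of the real one-period monodromy matrix, the dominant multiplier is real and has the same sign.

### Rolls

In the variables $Z_j$ of Section IV, the linear symbol is $\mu-(\Delta+j^2k^2)^2-i\theta(1-j^2)$. Because $k^2\ge c$, the derivative of its semigroup is bounded by $C/\tau$. So (A4) holds with $d(\eta)=\sqrt\eta+\eta$.

Since $w\ge c/\varepsilon$, we obtain (B1) on fields of period $2\pi/k$, with error $O(\sqrt\varepsilon)$ and with $\Psi$ the flow of (18). On even fields, the equilibrium of Section IV has all its eigenvalues in $\mathrm{Re}\,z\le-c$. The contraction argument above then gives the $T$-periodic solution (17).

The same construction works in the algebra with norm $\sum_j(1+|j|)^2|u_j|$. The translates of the solution therefore form a $C^2$ circle of fixed points of $\mathcal P$ in $W$.

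On all fields of period $2\pi/k$, (B1) and the spectrum found in Section IV show that $D\mathcal P$ has one simple eigenvalue near $1$, with the rest of its spectrum in $|z|\le1-c$. By translation invariance that eigenvalue is exactly $1$, and its eigenvector is tangent to the circle. Hence, in an equivalent norm, each iteration contracts the distance to the circle by a fixed factor, and shifts the position along it by at most a constant times that distance. Nearby solutions thus converge exponentially to a translate of (17), which proves Result 3.

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] J. Lega, J. V. Moloney, and A. C. Newell, Phys. Rev. Lett. **73**, 2978 (1994).

[3] C. Martel and M. Hoyuelos, Phys. Rev. E **74**, 036206 (2006).

[4] J. Pedrosa, M. Hoyuelos, and C. Martel, Eur. Phys. J. B **66**, 525 (2008).

[5] G. J. de Valcárcel and K. Staliunas, Phys. Rev. E **67**, 026604 (2003).

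[6] A. Esteban-Martín, M. Martínez-Quesada, V. B. Taranenko, E. Roldán, and G. J. de Valcárcel, Phys. Rev. Lett. **97**, 093903 (2006); arXiv:nlin/0602023.

[7] K. Staliunas *et al.*, Opt. Commun. **268**, 160 (2006).

[8] G. J. de Valcárcel, M. Martínez-Quesada, and K. Staliunas, Phil. Trans. R. Soc. A **372**, 20140008 (2014).

[9] M. Martínez-Quesada and G. J. de Valcárcel, arXiv:1607.02113 (2016). A later version appeared in J. Opt. Soc. Am. B (2018). Our comparisons refer to the arXiv text.

[10] P. Coullet, T. Frisch, and G. Sonnino, Phys. Rev. E **49**, 2087 (1994).

[11] C. Szwaj, S. Bielawski, D. Derozier, and T. Erneux, Phys. Rev. Lett. **80**, 3968 (1998); A. M. Perego, S. V. Smirnov, K. Staliunas, D. V. Churkin, and S. Wabnitz, Phys. Rev. Lett. **120**, 213902 (2018).

[12] K. Staliunas, S. Longhi, and G. J. de Valcárcel, Phys. Rev. Lett. **89**, 210406 (2002).

[13] S. Longhi, Phys. Rev. A **56**, 2397 (1997).

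[14] P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A **122**, 85 (1992).

[15] R. Carles, E. Dumas, and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010); A. Logioti and G. Schneider, arXiv:2601.18406 (2026).

[16] A. Kostianko, E. Titi, and S. Zelik, arXiv:1601.00317 (2016).

[17] G. Schneider, D. A. Sunny, and D. Zimmermann, J. Dyn. Differ. Equ. **27**, 1077 (2015).

[18] A. I. Komech and E. A. Kopylova, arXiv:2603.17888 (2026).

[19] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Theorem 5.1.5.
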